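\documentclass{article}
\usepackage{fullpage,amsthm,amsmath,amssymb}

\title{\bf Criteria for invariant convex bodies of strongly elliptic systems\\ with variable coefficients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb R}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fN}{\mathfrak N_{\mathfrak S}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\hA}{\widehat{\mathcal A}}
\newcommand{\tr}{{}^{t}\!}

\begin{document}
\maketitle

{\bf Abstract.} Kresin and Maz'ya gave an algebraic condition sufficient for the invariance of a convex body for a second order strongly elliptic system without zero order term. They obtained converse statements for constant coefficients in a half-space and two special classes of bodies. We prove that, once the system is normalized, the condition is also necessary for variable coefficients, and that invariance in a single bounded domain forces it at every point of that domain. This is shown for Lipschitz leading coefficients and all bodies containing no two-dimensional plane, and for analytic coefficients and all bodies. With no restriction on the body, we also characterize invariance in all subdomains, for linear and for quasilinear systems, and invariance in a half-space for systems with constant coefficients.

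\section{Main results and background}

The subject of this paper is the system
\begin{equation}\label{sys}
\fA u=\sum_{j,k=1}^n\cA_{jk}(x)\,\partial_j\partial_ku+\sum_{j=1}^n\cA_j(x)\,\partial_ju=0
\end{equation}
in a domain $\Omega\subset\R^n$, $n\ge2$, together with a quasilinear analogue of it. The unknown $u$ takes values in $\R^m$, $\partial_j=\partial/\partial x_j$, and the coefficients $\cA_{jk}=\cA_{kj}$, $\cA_j$ are real $(m\times m)$-matrices. Strong ellipticity is assumed throughout: for some $\delta>0$,
\begin{equation}\label{ell}
\Big(\sum_{j,k=1}^n\cA_{jk}(x)\sigma_j\sigma_k\,\zeta,\;\zeta\Big)\ge\delta|\sigma|^2|\zeta|^2,\qquad\sigma\in\R^n,\ \zeta\in\R^m .
\end{equation}
We write $(\cdot,\cdot)$ for the Euclidean inner product, $\tr\cA$ for the transpose of $\cA$, and $P_F$ for the orthogonal projection onto a subspace $F$.

A {\sl convex body} is a closed convex set $\fS\ne\R^m$ with non-empty interior; it may be unbounded. As in Weinberger \cite{W} and Kresin and Maz'ya \cite{KM}, it is {\sl invariant} for a system in a domain $D$ if $u(\partial D)\subset\fS$ implies $u(D)\subset\fS$ for every bounded solution $u\in C^2(D)\cap C(\overline D)$. Let $\partial^*\fS$ consist of the boundary points $a$ with exactly one supporting hyperplane, let $\nu(a)$ be the outward unit normal at such a point, and let $\fN$ be the set of all these normals. By Rockafellar \cite[Theorem 18.8]{R},
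\begin{equation}\label{rock}
\fS=\bigcap_{a\in\partial^*\fS}\{z\in\R^m:(z-a,\nu(a))\le0\}.
\end{equation}
Let $E$ be the linear span of $\fN$ and $W=E^\perp$. By (\ref{rock}), $W$ is the largest subspace a translate of which lies in $\fS$.

The matrix $\cA_{nn}$ is invertible by (\ref{ell}). We call $\hA_{jk}=\cA_{nn}^{-1}\cA_{jk}$ and $\hA_j=\cA_{nn}^{-1}\cA_j$ the {\sl normalized coefficients}. Our criteria are expressed by the condition
\begin{equation}\label{N}
\tr\hA_{jk}(x)\nu=a_{jk}(x;\nu)\nu,\qquad \tr\hA_j(x)\nu=a_j(x;\nu)\nu\qquad\text{for all }x\in\Omega,\ \nu\in\fN,
\end{equation}
with real $a_{jk}$, $a_j$. It says that the normalized coefficients map each hyperplane $\nu^\perp$ into itself. Equivalently, some non-trivial linear combination of the equations at $x$ involves only the function $(u,\nu)$, so the choice of $\cA_{nn}$ is immaterial. The sufficiency of (\ref{N}) for invariance in a bounded domain is due to Kresin and Maz'ya \cite[Theorem 1 and the remark after its proof]{KM}. Our concern is the converse.

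\smallskip
The main result is proved in section 3 under the following assumption.

\smallskip
(H) {\it The domain $\Omega$ is bounded. In a bounded domain $G\supset\overline\Omega$ the $\cA_{jk}$ are Lipschitz, the $\cA_j$ are H\"older continuous, and $(\ref{ell})$ holds.}

\smallskip
\noindent Coefficients having these properties on $\overline\Omega$ can always be extended to such a $G$. To admit arbitrary boundaries we use {\sl variational solutions}. These are weak solutions $u\in H^1(\Omega;\R^m)$ of (\ref{sys}) such that $u-f\in H^1_0(\Omega;\R^m)$ for some $f\in C^\infty(\R^n;\R^m)$, called a {\sl boundary function} of $u$. The body $\fS$ is {\sl variationally invariant} in $\Omega$ if $f(\partial\Omega)\subset\fS$ implies $u(\Omega)\subset\fS$ for all such pairs $u$, $f$. Unique solvability of the Dirichlet problem is not assumed.

For a subspace $F\neq\{0\}$ of $\R^m$, let $\fA_F$ be the operator $P_F\fA$ acting on $F$-valued functions. It is strongly elliptic. We say that it has {\sl property} (U) if every $H^1_{\rm loc}$-solution of the formally adjoint system in a subdomain of $G$ which vanishes on a non-empty open set vanishes identically.

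\begin{theorem}\label{T1}
Let {\rm(H)} hold, and let $\fS$ be a convex body. Suppose that

{\rm(a)} $\fS$ contains no two-dimensional plane, or

{\rm(b)} the coefficients are real analytic in $G$, or, more generally,

{\rm(c)} $W=\{0\}$ or $\fA_W$ has property {\rm(U)}.

\noindent Then the following statements on system $(\ref{sys})$ are equivalent:

{\rm(i)} $\fS$ is variationally invariant in $\Omega$;

{\rm(ii)} condition $(\ref{N})$ holds;

{\rm(iii)} $\fS$ is invariant in every subdomain of $\Omega$.

\noindent If $\partial\Omega$ is of class $C^1$, they are also equivalent to

{\rm(iv)} $\fS$ is invariant in $\Omega$.
\end{theorem}

Case (a) includes all compact bodies, all pointed cones, and all bodies in $\R^2$. For example, let $\Omega$ be a $C^1$ domain and let (H) hold. Then the maximum modulus principle holds in $\Omega$ if and only if $\fA=\cA_{nn}(x)L$. The first orthant is invariant in $\Omega$ if and only if $\fA=\cA_{nn}(x)\,{\rm diag}\{L_1,\dots,L_m\}$. Here $L$ and $L_i$ are scalar elliptic operators.

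The theorem fails if a zero order term is allowed; see the remark in section 3. We do not know whether (c) can be omitted for non-analytic coefficients and bodies containing a plane, or whether the Lipschitz condition in (H) can be relaxed.

The proof rests on the next assertion. We say that $\fA$ {\sl preserves} a subspace $F$ if every variational solution of (\ref{sys}) with an $F$-valued boundary function is $F$-valued.

\begin{proposition}\label{P1}
Let {\rm(H)} hold. If $\fA$ preserves a subspace $F\ne\{0\}$ and $\fA_F$ has property {\rm(U)}, then all normalized coefficients map $F$ into itself at every point of $\Omega$.
\end{proposition}

In section 4 we consider invariance in all subdomains. Here unique continuation plays no role.

\begin{theorem}\label{T2}
Let the coefficients of $(\ref{sys})$ be locally H\"older continuous in a domain $\Omega$. For any convex body $\fS$ the following statements are equivalent:

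{\rm(i)} $\fS$ is invariant in every bounded subdomain of $\Omega$;

{\rm(ii)} each point of $\Omega$ is the centre of arbitrarily small balls in which $\fS$ is invariant;

{\rm(iii)} condition $(\ref{N})$ holds.
\end{theorem}

The same section treats the quasilinear system
\begin{equation}\label{ql}
\sum_{j,k=1}^n\cB_{jk}(x,Du)\,\partial_j\partial_ku=0,\qquad Du=(\partial_1u,\dots,\partial_nu).
\end{equation}
The matrices $\cB_{jk}(x,\eta)=\cB_{kj}(x,\eta)$ are defined for $x\in\Omega$ and $\eta=(\eta_1,\dots,\eta_n)\in(\R^m)^n$. On each compact set they are assumed to be H\"older continuous in $x$, Lipschitz in $\eta$, and subject to (\ref{ell}), with constants depending on the set.

\begin{theorem}\label{T3}
For system $(\ref{ql})$ and any convex body $\fS$, each of statements {\rm(i)} and {\rm(ii)} of Theorem $\ref{T2}$ holds if and only if
\begin{equation}\label{Q}
{}^t\big(\cB_{nn}^{-1}\cB_{jk}\big)(x,\eta)\,\nu=b_{jk}(x,\eta;\nu)\,\nu
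\end{equation}
with real $b_{jk}$, for all $x\in\Omega$, all $\nu\in\fN$, and all $\eta$ such that $(\eta_1,\nu)=\dots=(\eta_n,\nu)=0$.
\end{theorem}

The sufficient condition of \cite[Theorem 2]{KM}, which needs no continuity and also applies in certain unbounded domains, is imposed for all $\eta$. By Theorem \ref{T3}, only gradients tangent to the body matter in bounded domains.

\smallskip
Section 5 is devoted to constant coefficients.

\begin{theorem}\label{T4}
Let the $\cA_{jk}$ be constant and let all $\cA_j$ vanish. Let $\Omega$ be the half-space $\{x_n>0\}$ or an arbitrary bounded domain. A convex body is invariant for $(\ref{sys})$ in $\Omega$ if and only if $(\ref{N})$ holds.
\end{theorem}

In section 6 we describe the systems subject to (\ref{N}). Choose a direct decomposition $E=E_1\oplus\dots\oplus E_s$ into non-zero subspaces such that $\fN\subset E_1\cup\dots\cup E_s$ and $s$ is as large as possible. Put $m_i=\dim E_i$. Let $T$ be a matrix whose rows are bases of $E_1,\dots,E_s,W$, in this order. By (\ref{rock}), $T\fS$ is the Cartesian product of convex bodies in $\R^{m_1},\dots,\R^{m_s}$ and the space $\R^{\dim W}$.

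\begin{proposition}\label{P2}
Condition $(\ref{N})$ holds if and only if
\begin{equation}\label{form}
T\cA_{nn}^{-1}\,\fA\,T^{-1}=\begin{pmatrix}{\rm diag}\{L_1I_{m_1},\dots,L_sI_{m_s}\}&0\\ *&*\end{pmatrix}.
\end{equation}
Here $L_1,\dots,L_s$ are scalar elliptic operators, $I_{m_i}$ are identity matrices, and the last $\dim W$ rows are unrestricted.
\end{proposition}

The orthant corresponds to $s=m$. A body having $m+1$ normals, any $m$ of which are linearly independent, corresponds to $s=1$, $W=\{0\}$. These are the two cases of Theorem \ref{T4}, in the half-space, that were settled in \cite[Theorems 3 and 4]{KM}.

\smallskip
Apart from \cite{KM}, the closest earlier work concerns the maximum modulus principle, that is, the invariance of a ball. Maz'ya and Kresin \cite{MK} found the criterion for constant coefficients. For variable coefficients, with a zero order term allowed, Kresin and Maz'ya \cite{KM93} characterized its validity in all smooth subdomains. In particular, Theorem \ref{T2} for a ball, with $\cA_{jk}\in C^{2,\alpha}$ and $\cA_j\in C^{1,\alpha}$, is theirs. They also showed by an example that, in their wider class of systems, validity in one domain does not force the principal part to be a matrix multiple of a scalar operator. By Theorem \ref{T1} this cannot happen for (\ref{sys}). We know of no earlier criterion for variable coefficients in a single domain, even for the ball or the orthant. Accounts of the subject are given in \cite{KMbook,KMsurvey}; the latter also refers to the criteria of Kamynin and Khimchenko for componentwise extremum principles. More recent sufficient conditions and counterexamples are due to Capuzzo Dolcetta, Rossi and Vitolo \cite{CRV} and \v Ce\v s\'\i k \cite{C}.

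For parabolic systems, necessary conditions of eigenvector type go back to Chueh, Conley and Smoller \cite{CCS}. Criteria were obtained by Otsuka \cite{O}, Kresin and Maz'ya \cite{KMpar}, and Arendt, ter Elst and Sauter \cite{AES}. In that setting the data can be prescribed near any point, whereas Dirichlet data do not act directly on interior points. We overcome this by the duality between unique continuation and Runge approximation, found by Lax \cite{L} and Malgrange \cite{M}. Its use to produce global solutions with prescribed local behaviour is familiar from inverse problems, see \cite{AC}.

\section{Auxiliary assertions on convex bodies and local solutions}

We first pass from the body to its tangent half-spaces. The idea of using small data near a point of $\partial^*\fS$ comes from the proof of \cite[Proposition 1]{KM}.

\begin{lemma}\label{L1}
Let $a\in\partial^*\fS$ and $\nu=\nu(a)$.

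{\rm(i)} If $K$ is a compact subset of $\{z:(z,\nu)<0\}$, then $a+tK\subset{\rm int}\,\fS$ for all small $t>0$.

{\rm(ii)} If $\fS$ is invariant for $(\ref{sys})$ in $D$, then $(u,\nu)\le\sup_{\partial D}(u,\nu)$ in $D$ for every bounded solution $u\in C^2(D)\cap C(\overline D)$.

{\rm(iii)} If $\fS$ is variationally invariant in $\Omega$, then $(u,\nu)\le\max_{\partial\Omega}(f,\nu)$ in $\Omega$ for every variational solution $u$ with boundary function $f$.
\end{lemma}

\begin{proof}
The open sets $t^{-1}({\rm int}\,\fS-a)$ increase as $t\downarrow0$, and their union is an open convex cone $\Gamma$. A point $z\notin\Gamma$ can be separated from $\Gamma$ by a hyperplane through the origin. The parallel hyperplane through $a$ supports $\fS$, so its normal is $\nu$, and $(z,\nu)\ge0$. Thus $K\subset\Gamma$, and (i) follows by compactness.

Let $M$ be the right-hand side in (ii) or (iii), and let $\varepsilon>0$. By (i), for small $t>0$ the solution $a+t(u-(M+\varepsilon)\nu)$ has boundary values in $\fS$. Hence all its values lie in $\fS$, and $(u,\nu)\le M+\varepsilon$.
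\end{proof}

Fix a point $x_0$ and put $y=x-x_0$. To the normalized coefficients $\hA_{jk}$ and $\hA_j$ we attach the monomials $\frac12y_jy_k$ and $y_j$, respectively. If $p$ is attached to $\hA$, then
\begin{equation}\label{mon}
\cA_{nn}^{-1}\fA(pz)\big|_{x=x_0}=\hA(x_0)z,\qquad z\in\R^m .
\end{equation}
For $p=\frac12y_n^2$ the right-hand side equals $z$.

\begin{lemma}\label{L2}
Let $\nu$ be a unit vector.

{\rm(i)} If the equalities in $(\ref{N})$ hold for $\nu$ at $x_0$, then at this point, for any $u\in C^2$ and $v=(u,\nu)$,
\begin{equation}\label{scal}
(\cA_{nn}^{-1}\fA u,\nu)=\sum_{j,k}a_{jk}\partial_j\partial_kv+\sum_ja_j\partial_jv,\qquad\sum_{j,k}a_{jk}\sigma_j\sigma_k\ge\delta\|\cA_{nn}\|^{-1}|\sigma|^2 .
\end{equation}

{\rm(ii)} If they do not all hold, there is an $\R^m$-valued polynomial $q$ of degree two with $\fA q(x_0)=0$ and $(q,\nu)=-|y|^2$. If all $\cA_j(x_0)$ vanish, $q$ can be taken homogeneous in $y$.
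\end{lemma}

\begin{proof}
(i) The identity is immediate. For $\mu={}^t(\cA_{nn}^{-1})\nu$ we have $\tr\cA_{jk}\mu=a_{jk}\nu$, so (\ref{ell}) gives
$$(\nu,\mu)\sum_{j,k}a_{jk}\sigma_j\sigma_k\ge\delta|\sigma|^2|\mu|^2 .$$
Since $a_{nn}=1$, it follows that $0<(\nu,\mu)\le|\mu|$. It remains to note that $1\le\|\cA_{nn}\||\mu|$.

(ii) There are $z\perp\nu$ and a normalized coefficient $\hA$ with $(\hA(x_0)z,\nu)\ne0$. Let $p$ be attached to $\hA$. By (\ref{mon}), we can choose $t\in\R$ so that for $q_1=-|y|^2\nu+tpz$ the vector $z_1=\cA_{nn}^{-1}\fA q_1(x_0)$ is orthogonal to $\nu$. Then $q=q_1-\frac12y_n^2z_1$ has the required properties.
\end{proof}

The last lemma is a standard local solvability statement. We prove it in a form that covers both (\ref{sys}) and (\ref{ql}). Let $B_r$ be the ball of radius $r$ centred at $x_0$.

\begin{lemma}\label{L3}
Let $\mathfrak Pu=\sum\cB_{jk}(x,Du)\partial_j\partial_ku+\sum\cA_j(x)\partial_ju$, and let $q$ be a polynomial of degree at most two with $\mathfrak Pq(x_0)=0$. Suppose that the coefficients are H\"older continuous near $(x_0,Dq(x_0))$ and that the matrices $\cB^0_{jk}=\cB_{jk}(x_0,Dq(x_0))$ satisfy $(\ref{ell})$. Then for all small $r$ there is a solution $u_r\in C^2(\overline{B_r})$ of $\mathfrak Pu=0$ such that $u_r=q$ on $\partial B_r$ and
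$$\partial^\beta(u_r-q)(x_0)=o(r^{2-|\beta|})\quad\text{as }r\to0,\qquad|\beta|\le2 .$$
\end{lemma}

\begin{proof}
Let $\alpha\in(0,1)$ be a H\"older exponent of the coefficients, and let $B$ be the unit ball centred at the origin. Let $X$ be the space of $w\in C^{2,\alpha}(\overline B;\R^m)$ vanishing on $\partial B$. The operator $\mathfrak P_0=\sum\cB^0_{jk}\partial_j\partial_k$ is coercive on $H^1_0(B;\R^m)$ by Plancherel's theorem. By the Schauder theory \cite{ADN}, it is an isomorphism of $X$ onto $C^\alpha(\overline B;\R^m)$.

Put $x=x_0+r\xi$ and $u(x)=q(x)+r^2w(\xi)$. The equation becomes $\mathfrak P_0w=-R_r(w)$, where
$$R_r(w)=\sum_{j,k}\big(\cB_{jk}(x,Du)-\cB^0_{jk}\big)(\partial_j\partial_kq+\partial_j\partial_kw)+\sum_j\big(\cA_j(x)\partial_ju-\cA_j(x_0)\partial_jq(x_0)\big)$$
and $Du=Dq(x)+rDw(\xi)$. For $w$ in the closed unit ball $X_1$ of $X$, the map $\xi\mapsto(x,Du)$ differs from $(x_0,Dq(x_0))$ by $O(r)$ in the Lipschitz norm. Therefore $\|R_r(w)\|_{C^\alpha}\le cr^\alpha$, and for small $r$ the map $w\mapsto-\mathfrak P_0^{-1}R_r(w)$ takes $X_1$ into itself. In the topology of $C^2(\overline B)$ the set $X_1$ is compact and convex, and this map has closed graph, hence is continuous. Schauder's theorem gives a fixed point, whose norm in $X$ is $O(r^\alpha)$.
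\end{proof}

\section{Criterion for the invariance of convex bodies in a fixed domain}

Throughout this section (H) is assumed. The formula
$$\langle\fA u,\psi\rangle=\int_\Omega\Big\{-\sum_{j,k}\big(\partial_ku,\partial_j(\tr\cA_{jk}\psi)\big)+\sum_j(\cA_j\partial_ju,\psi)\Big\}dx,\qquad\psi\in H^1_0(\Omega;\R^m),$$
defines a bounded operator $\fA:H^1(\Omega;\R^m)\to H^{-1}(\Omega;\R^m)$, and weak solutions are the elements of its kernel. We use the following known facts, which apply equally to each $\fA_F$.

\smallskip
(F1) {\it The restriction of $\fA$ to $H^1_0$ is a Fredholm operator.} This follows from G{\aa}rding's inequality and the compactness of the embedding $H^1_0(\Omega)\subset L^2(\Omega)$. No regularity of $\partial\Omega$ is needed.

\smallskip
(F2) {\it Weak solutions belong to $C^2(\Omega)$. If the coefficients are analytic, so are the weak solutions of the system and of its adjoint. If $\partial\Omega\in C^1$, $z\in H^1_0$ and $\fA z\in L^\infty$, then $z\in W^{1,p}_0(\Omega)$ for all $p<\infty$.} See Morrey \cite[Chapter 6]{Mo} and, for the $L^p$ theory, also Dong and Kim \cite{DK}.

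\smallskip
(F3) {\it Let $(a_{jk})$ be a real, symmetric, uniformly positive definite Lipschitz matrix, and let $b_k\in L^\infty$. An $H^1_{\rm loc}$-solution of $\sum\partial_k(a_{jk}\partial_j\psi)=\sum\partial_k(b_k\psi)$ in a domain which vanishes on a non-empty open set vanishes identically.} This is a special case of the theorem of Koch and Tataru \cite{KT}; for $n=2$ one may add a dummy variable.

\smallskip
The adjoint equation for a scalar operator $\sum a_{jk}\partial_j\partial_k+\sum a_j\partial_j$ has the form in (F3), with $b_k=a_k-\sum_j\partial_ja_{jk}$. Thus {\it $\fA_F$ has property {\rm(U)} whenever $\dim F=1$}. Together with (F2), this shows that each of (a) and (b) in Theorem \ref{T1} implies (c).

Let $Y_F$ be the linear space of functions $f+z$ on $\Omega$, where $f\in C^\infty(\R^n;F)$ and $z\in H^1_0(\Omega;F)$.

\begin{lemma}\label{L4}
Let $\fA_F$ have property {\rm(U)}.

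{\rm(i)} Let $K\subset\Omega$ be a finite, possibly empty, union of disjoint closed balls. If $\psi\in H^1_0(\Omega;F)$ and $\langle\fA_Fw,\psi\rangle=0$ for all $w\in C_0^\infty(G\setminus K;F)$, then $\psi=0$ outside $K$.

{\rm(ii)} The operator $\fA_F$ maps $Y_F$ onto $H^{-1}(\Omega;F)$.
\end{lemma}

\begin{proof}
(i) Extended by zero, $\psi$ belongs to $H^1(G;F)$ and solves the adjoint system in $G\setminus K$. This set is connected, since $n\ge2$, and $\psi$ vanishes on its non-empty open subset $G\setminus\overline\Omega$.

(ii) By (F1), the space $\fA_FY_F$ contains a closed subspace of finite codimension, and so it is closed. Its annihilator is trivial by (i) with $K=\emptyset$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{P1}]
We apply the full operator $\fA$ to solutions of the smaller system and consider
$$V=\{\fA w:\ w\in Y_F,\ \fA_Fw=0\}\subset H^{-1}(\Omega;\R^m).$$

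{\sl Step 1. The space $V$ is finite-dimensional.} Let $Z$ be the kernel of $\fA_F$ in $H^1_0(\Omega;F)$, and let $\mathcal R=\fA H^1_0(\Omega;\R^m)$. By (F1), $Z$ has finite dimension and $\mathcal R$ has finite codimension. So it suffices to show that $V\cap\mathcal R\subset\fA Z$.

Let $w\in Y_F$, $\fA_Fw=0$, and $\fA w=\fA z$ with $z\in H^1_0(\Omega;\R^m)$. Then $w-z$ is a variational solution of (\ref{sys}) with an $F$-valued boundary function, and hence it is $F$-valued. Therefore $z$ is $F$-valued, and $\fA_Fz=P_F\fA w=0$. Thus $z\in Z$, as required. Put $N=\dim V$.

\smallskip
{\sl Step 2. Local solutions.} Suppose that some normalized coefficient $\hA$ fails to map $F$ into itself at some point of $\Omega$. By continuity, this happens at $N+1$ distinct points $x^{(0)},\dots,x^{(N)}$.

Fix $i$ and use (\ref{mon}) with $x_0=x^{(i)}$. Choose $z\in F$ with $\hA(x_0)z\notin F$, and let $p$ be attached to $\hA$. Since $P_F\cA_{nn}$ is invertible on $F$, there is $z'\in F$ such that $q=pz+\frac12y_n^2z'$ satisfies $\fA_Fq(x_0)=0$. On the other hand,
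$$\cA_{nn}^{-1}\fA q(x_0)=\hA(x_0)z+z'\ne0 .$$
Lemma \ref{L3}, applied to $\fA_F$, gives a small ball $D_i$ centred at $x^{(i)}$ and a function $w_i\in C^2(\overline{D_i};F)$ with
$$\fA_Fw_i=0\ \text{ in }D_i,\qquad\fA w_i(x^{(i)})\ne0 .$$
We take the balls $D_i$ disjoint and contained in $\Omega$. Choose closed balls $K_i\subset D_i$ and smooth $\R^m$-valued functions $\varphi_i$ supported in $K_i$ such that
\begin{equation}\label{nz}
\int_{D_i}(\fA w_i,\varphi_i)\,dx\ne0 .
\end{equation}

{\sl Step 3. Duality.} As $\dim V=N$, some combination $\varphi=\sum_{i=0}^Nc_i\varphi_i$, with not all $c_i$ equal to zero, annihilates $V$. The functional $w\mapsto\langle\fA w,\varphi\rangle$ on $Y_F$ then vanishes on the kernel of $\fA_F$. By Lemma \ref{L4}(ii), it equals $\Psi(\fA_Fw)$, where $\Psi$ is a linear functional on $H^{-1}(\Omega;F)$. By the open mapping theorem, $\Psi$ is continuous on the closed subspace $\fA_FH^1_0(\Omega;F)$. This subspace has finite codimension, so $\Psi$ is continuous. Consequently there is $\psi\in H^1_0(\Omega;F)$ such that
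\begin{equation}\label{dual}
\langle\fA w,\varphi\rangle=\langle\fA_Fw,\psi\rangle\qquad\text{for all }w\in Y_F .
\end{equation}
By Lemma \ref{L4}(i), $\psi=0$ outside $K=K_0\cup\dots\cup K_N$.

Now take $w=\chi_iw_i$ in (\ref{dual}), where $\chi_i\in C_0^\infty(D_i)$ equals one near $K_i$. The right-hand side is zero, because $\fA_Fw=0$ on $K$ and $\psi=0$ off $K$. The left-hand side is $c_i$ times the integral in (\ref{nz}). Hence all $c_i$ vanish, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
(i) $\Rightarrow$ (ii). By Lemma \ref{L1}(iii), applied to $u$ and $-u$, every variational solution $u$ with boundary function $f$ satisfies
\begin{equation}\label{pres}
(f,\nu)\equiv0\ \Longrightarrow\ (u,\nu)\equiv0,\qquad\nu\in\fN .
\end{equation}

{\sl Step 1. Elimination of $W$.} If $W=\{0\}$, we put $Q=I$, $\fA'=\fA$ and go to Step 2. Let $W\ne\{0\}$. By (\ref{pres}), $\fA$ preserves $W$. By (c) and Proposition \ref{P1}, every coefficient $\cA$ of $\fA$ satisfies $\cA W\subset\cA_{nn}W$ in $\Omega$, and hence in $\overline\Omega$. The Lipschitz matrix
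\begin{equation}\label{proj}
Q(x)=I-\cA_{nn}(x)\big(P_W\cA_{nn}(x)|_W\big)^{-1}P_W
\end{equation}
is the projection onto $E$ along $\cA_{nn}(x)W$. Let $\fA'$ be the operator $Q\fA$ acting on $E$-valued functions; its coefficients are $\cA'=Q\cA|_E$. Since $Q\cA$ vanishes on $W$,
\begin{equation}\label{quot}
Q\cA=\cA'P_E\ \text{ in }\overline\Omega,\qquad Q\fA u=\fA'P_Eu\ \text{ for }u\in H^1(\Omega;\R^m).
\end{equation}

The operator $\fA'$ is strongly elliptic. Indeed, let $x\in\overline\Omega$, $\sigma\ne0$, $\zeta'\in E$, and put $A=\sum\cA_{jk}(x)\sigma_j\sigma_k$, $A'=QA|_E$. Since $P_WA$ is invertible on $W$, there is $\zeta\in\zeta'+W$ with $A\zeta\in E$. Then $A'\zeta'=QA\zeta=A\zeta$, whence
$$(A'\zeta',\zeta')=(A\zeta,\zeta)\ge\delta|\sigma|^2|\zeta'|^2 .$$
By continuity, $\fA'$ satisfies (H) with a smaller $G$ and a smaller $\delta$.

Next, $\fA'$ inherits property (\ref{pres}). Let $u'$ be a variational solution of $\fA'u'=0$ with boundary function $f'$, both $E$-valued. By Lemma \ref{L4}(ii), there is $u''\in Y_W$ with $\fA_Wu''=-P_W\fA u'$. For $u=u'+u''$ we have $P_W\fA u=0$ and, by (\ref{quot}), $Q\fA u=0$. In view of (\ref{proj}), $\fA u=0$. Thus $u$ is a variational solution of (\ref{sys}), with a boundary function $f$ such that $P_Ef=f'$. As $P_Eu=u'$ and $\fN\subset E$, (\ref{pres}) for $u$ gives (\ref{pres}) for $u'$.

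\smallskip
{\sl Step 2. Reduction to lines.} Fix $\nu\in\fN$ and complete it to a basis $\nu_1=\nu,\nu_2,\dots,\nu_l$ of $E$ consisting of elements of $\fN$. Let $e_1,\dots,e_l$ be the dual basis of $E$. The line
$$F_i=\R e_i=\{z\in E:(z,\nu_k)=0\text{ for all }k\ne i\}$$
is preserved by $\fA'$, owing to (\ref{pres}). The operator $\fA'_{F_i}$ is scalar and so has property (U). By Proposition \ref{P1}, each normalized coefficient $\hA'$ of $\fA'$ maps every $F_i$ into itself. Hence it maps $E\cap\nu^\perp$, which is spanned by $e_2,\dots,e_l$, into itself.

By (\ref{quot}), $\cA'_{nn}P_E\hA=Q\cA_{nn}\hA=Q\cA=\cA'P_E$, that is, $P_E\hA=\hA'P_E$. Therefore $(\hA z,\nu)=(\hA'P_Ez,\nu)=0$ for all $z\perp\nu$. This is (\ref{N}).

\smallskip
(ii) $\Rightarrow$ (i). Let $u$ be a variational solution with $f(\partial\Omega)\subset\fS$, and let $a\in\partial^*\fS$, $\nu=\nu(a)$. By (\ref{scal}), the function $v=(u-a,\nu)\in H^1(\Omega)\cap C^2(\Omega)$ solves a scalar uniformly elliptic equation without zero order term. Its leading coefficients $a_{jk}=(\hA_{jk}\nu,\nu)$ are Lipschitz, so it can be written in divergence form with bounded first order coefficients. Since $(f-a,\nu)\le0$ on $\partial\Omega$, we have $\max\{v,0\}\in H^1_0(\Omega)$. The weak maximum principle \cite[Theorem 8.1]{GT} gives $v\le0$, and (\ref{rock}) gives $u(\Omega)\subset\fS$.

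\smallskip
The equivalence of (ii) and (iii) is part of Theorem \ref{T2}, whose proof does not use this section. Clearly (iii) implies (iv). Finally, let $\partial\Omega\in C^1$. By (F2), applied to $z=u-f$, and Sobolev's embedding, each variational solution belongs to $C^2(\Omega)\cap C(\overline\Omega)$ and equals $f$ on $\partial\Omega$. Hence (iv) implies (i).
\end{proof}

{\bf Remark.} A zero order term can compensate for coupling in the highest derivatives. In the unit ball consider the system
$$\Delta u_1+\varepsilon(1-|x|^2)^2\,\partial_1^2u_2+u_2=0,\qquad\Delta u_2=0,$$
which is strongly elliptic for $0<\varepsilon<1$ and has polynomial coefficients. A non-negative harmonic function satisfies $|\partial_1^2u_2(x)|\le c_n(1-|x|)^{-2}u_2(x)$. Thus, if $4c_n\varepsilon\le1$ and $u_2\ge0$, the function $u_1$ is superharmonic. The first quadrant is therefore invariant in the ball, although $\hA_{11}$ is not diagonal. For related phenomena see \cite{KM93} and Sweers \cite{S}.

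\section{Criteria for the invariance of convex bodies in all subdomains}

\begin{proof}[Proof of Theorem \ref{T2}]
(iii) $\Rightarrow$ (i). This is the argument of \cite{KM}. Let $u\in C^2(D)\cap C(\overline D)$ be a solution in a bounded subdomain $D$, and let $\nu\in\fN$. By (\ref{scal}), $(u,\nu)$ solves a scalar, locally uniformly elliptic equation with locally bounded coefficients and no zero order term. By Hopf's maximum principle \cite[Theorem 3.5]{GT}, it attains its maximum on $\partial D$. Now apply (\ref{rock}).

The implication (i) $\Rightarrow$ (ii) is trivial.

(ii) $\Rightarrow$ (iii). Suppose that (\ref{N}) fails for some $x_0$ and $\nu$. Take $q$ from Lemma \ref{L2}(ii) and $u_r$ from Lemma \ref{L3}. Then $(u_r,\nu)=-r^2$ on $\partial B_r$, while $(u_r(x_0),\nu)=o(r^2)$. By Lemma \ref{L1}(ii), $\fS$ is not invariant in $B_r$ for any sufficiently small $r$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
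{\sl Sufficiency.} Let $u\in C^2(D)\cap C(\overline D)$ solve (\ref{ql}) in a bounded subdomain $D$. For $\nu\in\fN$ put
$$v=(u,\nu),\qquad\eta_j(x)=\partial_ju(x)-\partial_jv(x)\,\nu .$$
Then $(\eta_j,\nu)=0$ and $|\eta-Du|=|\nabla v|$. By (\ref{Q}) and (\ref{ql}),
$$\sum_{j,k}b_{jk}(x,\eta;\nu)\,\partial_j\partial_kv=\Big(\cB_{nn}^{-1}(x,\eta)\sum_{j,k}\big(\cB_{jk}(x,\eta)-\cB_{jk}(x,Du)\big)\partial_j\partial_ku,\ \nu\Big).$$
On each compact subset of $D$ the right-hand side is $O(|\nabla v|)$. It can therefore be written as $\sum b_j(x)\partial_jv$ with locally bounded $b_j$. The operator on the left is locally uniformly elliptic by Lemma \ref{L2}(i). Hopf's maximum principle and (\ref{rock}) show that $\fS$ is invariant in $D$.

\smallskip
{\sl Necessity.} Suppose that (\ref{Q}) fails for some $x_0$, $\nu=\nu(a)$, and $\eta$ with all $\eta_j\perp\nu$. Since the system is not linear, Lemma \ref{L1}(ii) is not available. We first move $a$ to a point where $\fS$ is touched by a ball from inside.

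By Lemma \ref{L1}(i), the point $a-t\nu$ is interior to $\fS$ for small $t>0$. Let $a_t$ be a nearest point of $\partial\fS$ to it. Then $|a_t-a|\le2t$, and $\fS$ contains a ball whose boundary passes through $a_t$. In particular, $a_t\in\partial^*\fS$. Every limit point of $\nu(a_t)$ as $t\to0$ is the outward normal of a supporting hyperplane at $a$, so $\nu(a_t)\to\nu$. By continuity, for small $t$ the equalities (\ref{Q}) still fail when $\nu$ is replaced by $\nu(a_t)$ and the $\eta_j$ by their projections onto $\nu(a_t)^\perp$. We may thus assume that, for some $\rho>0$,
\begin{equation}\label{ball}
a+z\in\fS\quad\text{whenever}\quad|z|^2+2\rho(z,\nu)\le0 .
\end{equation}

Apply Lemma \ref{L2}(ii) to the operator $\sum\cB_{jk}(x_0,\eta)\partial_j\partial_k$. It annihilates a homogeneous quadratic polynomial $q_0(y)$ with $(q_0,\nu)=-|y|^2$. Fix $\tau>|\eta|^2/\rho$, where $|\eta|^2=\sum|\eta_j|^2$, and put $q=\sum y_j\eta_j+\tau q_0$. This polynomial satisfies (\ref{ql}) at $x_0$. Let $u_r$ be given by Lemma \ref{L3}, and let $z_r=u_r+\frac12\tau r^2\nu$. Then $a+z_r$ solves (\ref{ql}) in $B_r$. On $\partial B_r$ we have
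$$(z_r,\nu)=-\tfrac12\tau r^2,\qquad|z_r|^2\le|\eta|^2r^2+O(r^3).$$
By (\ref{ball}), the boundary values of $a+z_r$ lie in $\fS$ for small $r$. However, $(z_r(x_0),\nu)=\frac12\tau r^2+o(r^2)>0$. So $\fS$ is not invariant in $B_r$ for any sufficiently small $r$.
\end{proof}

{\bf Remark.} For $p>1$ the system ${\rm div}\big((1+|Du|^2)^{(p-2)/2}Du\big)=0$ can be written as (\ref{ql}) with
$$\cB_{jk}=\delta_{jk}I+\frac{p-2}{2}\,\frac{\eta_j\otimes\eta_k+\eta_k\otimes\eta_j}{1+|\eta|^2}.$$
If all $\eta_j$ are orthogonal to $\nu$, then $\tr\cB_{jk}\nu=\delta_{jk}\nu$. Hence Theorem \ref{T3} recovers the known convex hull property of this system. For $p\ne2$ and $m\ge2$, equality (\ref{Q}) fails when $\eta_2=\dots=\eta_n=0$ and $\eta_1$ is neither parallel nor orthogonal to $\nu$. So the condition of \cite[Theorem 2]{KM} is not necessary, even after normalization.

\section{Criterion for the invariance of convex bodies for systems with constant coefficients}

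\begin{proof}[Proof of Theorem \ref{T4}]
{\sl Sufficiency.} By (\ref{scal}), for a solution $u$ and $\nu\in\fN$ the function $(u,\nu)$ becomes harmonic after a linear change of variables. The maximum principle for bounded harmonic functions holds in bounded domains and in half-spaces. It remains to use (\ref{rock}).

\smallskip
{\sl Necessity in a bounded domain.} Let $x_0\in\Omega$. If (\ref{N}) fails, the homogeneous polynomial $q$ of Lemma \ref{L2}(ii) solves (\ref{sys}) everywhere, since $\fA q$ is constant. The function $(q,\nu)=-|x-x_0|^2$ contradicts Lemma \ref{L1}(ii).

\smallskip
{\sl Necessity in the half-space.} Write $x=(x',t)$ and fix $\xi\in\R^{n-1}\setminus\{0\}$. The function $e^{i(\xi,x')}U(t)$ solves (\ref{sys}) if and only if
\begin{equation}\label{ode}
U''=-2iBU'+CU,\qquad B=\sum_{j<n}\hA_{jn}\xi_j,\quad C=\sum_{j,k<n}\hA_{jk}\xi_j\xi_k .
\end{equation}
By (\ref{ell}), this equation has no purely imaginary characteristic roots. Its solution space is therefore the direct sum of the spaces $\mathcal U_+$ and $\mathcal U_-$ of solutions decaying exponentially at $+\infty$ and $-\infty$, respectively. The map $U(t)\mapsto\overline{U(-t)}$ interchanges these spaces, so each has complex dimension $m$.

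Let $U\in\mathcal U_+$ and $U(0)=0$. Multiply (\ref{ode}) by $\cA_{nn}$, take the Hermitian product with $U$, and integrate over $t>0$. Plancherel's theorem for the extension of $U$ by zero, together with (\ref{ell}), gives $U=0$. Hence $U\mapsto U(0)$ is an isomorphism of $\mathcal U_+$ onto $\mathbb C^m$. As $\mathcal U_+$ is invariant under differentiation, it consists of the functions $e^{t\Lambda}c$, $c\in\mathbb C^m$, for some matrix $\Lambda$. Accordingly, $\mathcal U_-$ consists of the functions $e^{-t\overline\Lambda}c$.

Let $\nu\in\fN$ and $(c,\nu)=0$. Apply Lemma \ref{L1}(ii) to the real and imaginary parts of $\pm e^{i(\xi,x')}e^{t\Lambda}c$. We obtain $(e^{t\Lambda}c,\nu)=0$ for $t\ge0$, and so $(\Lambda c,\nu)=0$. Thus ${}^t\!\Lambda\nu=\lambda\nu$ with some $\lambda\in\mathbb C$. It follows that, for every solution $U$ of (\ref{ode}), the function $v=(U,\nu)$ is a linear combination of $e^{\lambda t}$ and $e^{-\overline\lambda t}$. Therefore
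$$v''=2i\,({\rm Im}\,\lambda)\,v'+|\lambda|^2v .$$
Compare this with (\ref{ode}) at $t=0$. Since $U(0)$ and $U'(0)$ are arbitrary,
$$\tr B\nu=-({\rm Im}\,\lambda)\,\nu,\qquad{}^tC\nu=|\lambda|^2\nu .$$
Thus $\nu$ is an eigenvector of $\tr B$ and ${}^tC$ for every $\xi$. Polarization in $\xi$ gives (\ref{N}).
\end{proof}

\section{Systems subject to (\ref{N}) for an arbitrary convex body}

\begin{proof}[Proof of Proposition \ref{P2}]
We claim that all vectors of $\fN$ are eigenvectors of a real matrix $M$ if and only if $M$ acts on each $E_i$ as multiplication by a number. The ``if'' part is obvious.

For the converse, note that $\fN\cap E_i$ spans $E_i$, because $\fN$ spans $E$ and the sum is direct. Hence $M$ maps $E_i$ into itself, and $E_i$ is the direct sum of the eigenspaces of $M|_{E_i}$. The union of these eigenspaces contains $\fN\cap E_i$. By the maximality of $s$, there is only one of them. This proves the claim.

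Apply the claim to $M=\tr\hA(x)$, where $\hA$ is a normalized coefficient. The matrix $M$ acts on $E_i$ as multiplication by a number if and only if the corresponding $m_i$ rows of $T\hA(x)T^{-1}$ are this number times the same rows of the identity matrix. This gives (\ref{form}). The operators $L_i$ are elliptic by (\ref{scal}).
\end{proof}

Suppose that $\fN$ contains $m+1$ vectors, any $m$ of which are linearly independent. Then $E=\R^m$. If $s\ge2$, each $E_i$ contains at most $m_i$ of these vectors, which is impossible since $\sum m_i=m$. So $s=1$, and (\ref{form}) means that $\fA=\cA_{nn}(x)L$. This applies to simplices and to compact bodies with smooth boundary. By Theorem \ref{T1}, the invariance of one such body in one $C^1$ domain implies the invariance of every convex body in every subdomain.

\smallskip
{\bf Remark.} The number of facets of a polyhedral cone does not determine $s$. The cone
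$$\{u\in\R^4:\ |u_1|\le u_3,\ |u_2|\le u_3,\ u_4\ge0\}$$
has five facets, and all five normals are eigenvectors of ${\rm diag}\{1,1,1,2\}$. It is invariant for every system ${\rm diag}\{L_1,L_1,L_1,L_2\}u=0$ with scalar elliptic $L_1$, $L_2$ without zero order terms, in any bounded domain. Thus the assertion of \cite[Lemma 7]{KM} that a cone with more than $m$ facets admits only scalar matrices needs, for $m\ge4$, the additional assumption $s=1$.

\end{document}
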